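# Bell-state measurement with distinguishable photons after long optical fibers

Claude

*Autonomous unpublished manuscript*

**Abstract.** To free long distance entanglement swapping from the need for indistinguishable photons, a partial Bell-state measurement is derived whose fidelity does not depend on the temporal, spectral or polarization states of the two photons. Each source entangles one photon with a memory in $K$ time bins. A fixed linear-optical receiver, without ancillary photons, teleports the unknown mode of each photon back into the memory, where it is discarded. For photons spread over $d$ modes and $K=2d,3d,\dots$, a perfect Bell pair is heralded with probability $1-d/K$, even if the photons arrive in orthogonal modes. It is also proven that no fixed two-photon receiver exceeds $KV/4$ for $KV\le2$, or $1-1/(KV)$ for $KV\ge2$, where $V$ is the purity of the memory–photon state. The scheme attains both branches. It cancels length drift, dispersion of all orders and polarization changes, with a number of bins growing at most linearly with the fiber length. The work is theoretical.

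## 1. Introduction

Quantum relays and repeaters rest on entanglement swapping [1], in which a Bell-state measurement (BSM) on two photons entangles their distant partners. With qubits, passive linear optics and no further photons, the BSM succeeds at most half of the time [2]. It also requires indistinguishable photons: a Hong-Ou-Mandel (HOM) visibility $V$ [3] gives a swapped state of fidelity only $(1+V)/2$ [4,5].

Halder *et al.* [6] tested this requirement after 2×25 km of fiber. They found a net visibility of 47.3%, out of the 50% allowed by their single-source arrangement, and identified two obstacles for independent sources. First, the arm lengths must be stable within the coherence length, so that filtering trades count rate against stability. Second, the dispersion cancellation of energy-correlated pairs [7] is lost, which by their estimate limits unmatched fibers to about 30 km.

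Several remedies have since been developed. One is to make the arms equal by stabilization and dispersion matching [8]. This has allowed swapping over 100 km [9] and two-photon interference over 300 km [10]. Another is time-resolved detection. With continuous pumping it removes the need for synchronization and overcomes drift and dispersion [11,12], and with feed-forward it corrects frequency mismatches [13–15]. These methods exploit the particular form of the disturbance. For a general disturbance one can purify the photons by consuming additional ones [16], or keep only the events in which both occupy the same mode, a fraction at most $V$ for similar links. Finally, $K$-dimensional entanglement raises the success probability to $1-1/K$ [17], but again for indistinguishable photons.

In this paper we show that high-dimensional entanglement can replace indistinguishability altogether, and we determine at what price. For two photons in $d$ arbitrary unknown modes, unit fidelity is reached with probability $1-d/K$, where mode selection guarantees at most $1/d$. The ingredients are teleportation [18], the deterministic Bell measurement between two degrees of freedom of one photon [19], and the pairwise fusion of Ref. [17]. To our knowledge, their combination and the matching upper bound are new.

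In section 2 we derive the limit for all two-photon receivers. In section 3 we describe a scheme that reaches it, and in section 4 we apply it to drifting and dispersive fibers. Section 5 concludes.

## 2. Theoretical limits

Alice holds a memory of dimension $K$, for example an atom or a partner photon in a delay line, and sends at most one photon. It reaches the middle station with probability $\eta$. Memory and photon are then in an arbitrary state $J$, which includes all modes of the photon and is averaged over everything unknown about the link. As in Ref. [6] the optical phase is uncontrolled, so there is no coherence with the vacuum. We define

$$V=\operatorname{tr}J^2 .$$

If $J$ is a pure entangled state times a mode state $\rho$, then $V=\operatorname{tr}\rho^2$ is the usual HOM visibility between two such links. Bob's link is independent of Alice's, and its quantities carry a prime.

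A *fixed receiver* is any passive linear network with vacuum ancillas, followed by photon counting. It may mix arms, times, frequencies and polarizations. Afterwards Alice and Bob may use any local operations and classical communication.

**Result 1.** *With any fixed receiver, the probability of heralding a perfect Bell pair satisfies*

$$p\le\eta\eta'\sqrt{f(KV)\,f(K'V')},\qquad f(z)=\begin{cases}z/4,& z\le2,\\ 1-1/z,& z\ge2.\end{cases}\tag{1}$$

For $V=1$ this gives the value $1/2$ of Ref. [2] and shows that the value $1-1/K$ of Ref. [17] is optimal. In general, dimension and visibility enter only through their product.

To derive Eq. (1) we may suppose that every output mode, including the lost ones, has its own number-resolving detector, since extra information can be ignored. Events in which fewer than two photons arrive then leave the memories separable. We condition on two arrivals and restore the factor $\eta\eta'$ at the end.

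An output mode $u$ has a component $|u\rangle$ in Alice's arm, and unitarity gives $\sum_u|u\rangle\langle u|=1$. Purify $J$ with an environment. Projecting the photon on $|u\rangle$ leaves a vector of memory and environment, which we write as a matrix $M_u$ with $K$ rows. Let $P_u$ be the projector on its range, and put

$$Q_u=M_u^\dagger M_u,\qquad \varrho=\sum_uQ_u,\qquad R_{uv}=M_uM_v^\dagger .$$

The operator $\varrho$ is the transposed state of the environment, so $\operatorname{tr}\varrho=1$ and $\operatorname{tr}\varrho^2=V$. Two photons in the same mode leave a product state. Clicks in modes $u\ne v$ leave the unnormalized vector

$$\Psi_{uv}=M_u\otimes M'_v+M_v\otimes M'_u .\tag{2}$$

*A single outcome.* Each successful branch $k$ of the local processing has a Kraus operator $A_k\otimes B_k$ with one-qubit outputs, and $\sum_kA_k^\dagger A_k\otimes B_k^\dagger B_k\le1$. Success means that $(A_k\otimes B_k)\Psi_{uv}$ is a Bell state times a state of the two environments.

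The vector (2) has Schmidt rank at most two, as noted for such measurements in Ref. [20], and the Bell state already has rank two. The environments must therefore be in a product state $e\otimes e'$. Moreover, $A_kM_u$ and $A_kM_v$ must span $\mathbb C^2\otimes e$. Hence

$$A_kM_u=\xi e^T,\qquad A_kM_v=\zeta e^T,$$

with $\|e\|=1$ and $\xi,\zeta\in\mathbb C^2$, and likewise for Bob. The qubits are left in the vector $\xi\otimes\zeta'+\zeta\otimes\xi'$. As it is maximally entangled, its squared norm is twice the modulus of the determinant of its coefficients. The branch thus has probability

$$2\,|\det(\xi,\zeta)|\,|\det(\xi',\zeta')| .$$

Choose an orthonormal output basis in which $\xi$ has no second component, and call $\alpha,\beta$ the rows of $A_k$. Then $\beta P_u=0$, and

$$|\det(\xi,\zeta)|=|\alpha M_uM_v^\dagger\beta^\dagger|=|\alpha R_{uv}(1-P_u)\beta^\dagger| .$$

Let $R_{uv}(1-P_u)=\sum_is_i|l_i\rangle\langle r_i|$ be a singular value decomposition. The last expression is at most $\sum_is_i\|A_kl_i\|\,\|A_kr_i\|\le\operatorname{tr}(A_k^\dagger A_kZ)$, where

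$$Z=\tfrac12\sum_is_i\big(|l_i\rangle\langle l_i|+|r_i\rangle\langle r_i|\big),\qquad \operatorname{tr}Z=\|R_{uv}(1-P_u)\|_1\equiv\varphi_{uv}.$$

The positive operator $Z$ does not depend on $k$. Summing over $k$, the outcome $\{u,v\}$ contributes at most $2\operatorname{tr}Z\operatorname{tr}Z'=2\varphi_{uv}\varphi'_{uv}$ to $p$. The same holds with $u$ and $v$ exchanged, so

$$p\le\sum_{u\ne v}\varphi_{uv}\varphi'_{uv}\le\Big(\sum_{u,v}\varphi_{uv}^2\Big)^{1/2}\Big(\sum_{u,v}\varphi_{uv}'^{\,2}\Big)^{1/2}.\tag{3}$$

*The sum over outcomes.* It remains to show that $\sum\varphi_{uv}^2\le f(KV)$. It suffices to do so for any finite set of modes with $M_u\ne0$, for which $\sum Q_u\le\varrho$. Define

$$D_v=(M_v\varrho M_v^\dagger)^{1/2},\qquad\delta_v=\operatorname{tr}D_v,\qquad S_v=D_v/\delta_v,\qquad X_v=M_v^\dagger S_v^{-1}M_v .$$

Since $\varrho\ge Q_v$, the range of $S_v$ is that of $M_v$, and inverses are taken on this range. We factorize

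$$R_{uv}(1-P_u)=\big[M_uM_v^\dagger S_v^{-1/2}\big]\big[S_v^{1/2}(1-P_u)\big].$$

The inequality $\|GH\|_1\le\|G\|_2\|H\|_2$ gives

$$\varphi_{uv}^2\le\operatorname{tr}(Q_uX_v)\,\big[1-\operatorname{tr}(P_uS_v)\big].$$

Summing, we obtain

$$\sum_{u,v}\varphi_{uv}^2\le Y-\operatorname{tr}(\mathcal P\mathcal X),\tag{4}$$

with $\mathcal P=\sum_uQ_u\otimes P_u$, $\mathcal X=\sum_vX_v\otimes S_v$ and $Y=\sum_v\operatorname{tr}(\varrho X_v)=\sum_v\delta_v^2$. Because $\delta_v=\|M_v\varrho^{1/2}\|_1\le\|M_v\|_2$, we have $Y\le1$.

Now put $G_u=M_u\otimes P_u$ and $H_u=S_u^{-1/2}M_u\otimes S_u^{1/2}$. Then $\mathcal P=\sum G_u^\dagger G_u$ and $\mathcal X=\sum H_u^\dagger H_u$. Each $G_u^\dagger H_u$ is Hermitian, and we call their sum

$$\mathcal C=\sum_uM_u^\dagger S_u^{-1/2}M_u\otimes S_u^{1/2}.$$

Expanding the square shows that

$$2\operatorname{tr}(\mathcal P\mathcal X)-2\operatorname{tr}\mathcal C^2=\sum_{u,v}\|G_uH_v^\dagger-H_uG_v^\dagger\|_2^2\ge0 .\tag{5}$$

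The operator $T=\varrho\otimes1_K$ has $\operatorname{tr}T^2=KV$, and

$$\operatorname{tr}(\mathcal CT)=\sum_u\delta_u^2\,\operatorname{tr}S_u^{3/2}\,\operatorname{tr}S_u^{1/2}\ge\sum_u\delta_u^2(\operatorname{tr}S_u)^2=Y .$$

By the Cauchy–Schwarz inequality, $\operatorname{tr}\mathcal C^2\ge Y^2/(KV)$. Equations (4) and (5) then give

$$\sum_{u,v}\varphi_{uv}^2\le\max_{0\le Y\le1}\Big(Y-\frac{Y^2}{KV}\Big)=f(KV),$$

which together with Eq. (3) proves Eq. (1).

One may ask whether a small product $KV$ can be overcome by tolerating errors, or by adapting the network after the first click. Neither changes the scaling.

**Result 2.** *Let $\epsilon=2\eta\eta'\sqrt{KVK'V'}$. For any receiver made of linear optics, vacuum ancillas, photon counting and feed-forward, a pair heralded with probability $p$ and Bell-state fidelity $F$ obeys $p(2F-1)\le\epsilon$. Distillation over many independent attempts yields at most $\log_2(1+2\epsilon)$ Bell pairs per attempt.*

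Indeed, the sequence of networks is fixed until the first click $u$, and given $u$ it is fixed until the second click $v$. Simultaneous clicks are ordered arbitrarily. Thus Eq. (2) still holds, with $\sum_uQ_u\le\varrho$ and, for each $u$, $\sum_vQ_v\le\varrho$. As $R_{uv}$ has rank at most $K$,

$$\sum\|R_{uv}\|_1^2\le K\sum\|R_{uv}\|_2^2=K\sum\operatorname{tr}(Q_uQ_v)\le KV.\tag{6}$$

Tracing the environments out of Eq. (2) leaves a separable term plus $R_{uv}\otimes R'_{vu}+\text{h.c.}$ The separable term has fidelity at most $1/2$ after any local processing. The other term has trace norm at most $2\|R_{uv}\|_1\|R'_{uv}\|_1$. Therefore

$$p(2F-1)\le2\eta\eta'\sum_{\text{outcomes}}\|R_{uv}\|_1\|R'_{uv}\|_1\le\epsilon .\tag{7}$$

The same norm estimate holds after partial transposition. The complete state, with the outcome recorded, consequently has a partial transpose of trace norm at most $1+2\epsilon$. The logarithm of this norm bounds the distillable entanglement [21].

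## 3. The scheme

Each source prepares the time-bin entangled state

$$|\Phi_K\rangle=\frac1{\sqrt K}\sum_{x=0}^{m-1}\sum_{j=0}^{r-1}|x,j\rangle_{\rm memory}\,|x,j\rangle_{\rm bin},\qquad K=mr,\quad m\ge2 .$$

The bins thus form $m$ groups of $r$. We call *inner mode* everything else about the photon: its arrival time and shape within a bin, and its polarization.

Our only assumption on the links is the usual one for time-bin encoding: a link treats all $K$ bins alike and does not mix them. The two-photon component at the station is then

$$|\Phi_K\rangle\,|\Phi_K\rangle\,|\chi\rangle,\qquad\|\chi\|^2=\eta\eta',\tag{8}$$

where $\chi$ is an arbitrary unknown state of the two inner modes and an environment. The inner modes may be mixed, orthogonal or correlated with each other.

In each arm we choose orthonormal inner modes $|n,t\rangle$, arranged in blocks $n$ of $r$ modes, with $t=0,\dots,r-1$. Let $\chi_n$ be the part of $\chi$ with both photons in block $n$. The receiver sorts each arm into the modes

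$$|n,x,a,b\rangle=\frac1{\sqrt r}\sum_t\omega^{bt}\,|x,t+a\rangle_{\rm bin}|n,t\rangle,\qquad\omega=e^{2\pi i/r},\tag{9}$$

with $a,b=0,\dots,r-1$ and additions taken modulo $r$. These modes are orthonormal, so the sorting is a passive linear transformation [22,23]. Equally labelled modes of the two arms then meet on a 50/50 beam-splitter with outputs $s=\pm1$. An event is accepted if the two clicks have the same $n$ and different $x$.

**Result 3.** *For every $\chi$, each accepted event leaves the memories in a perfect Bell state, up to a known local unitary. The acceptance probability is*

$$p=\Big(1-\frac rK\Big)\sum_n\|\chi_n\|^2 .\tag{10}$$

To see this, project one photon on a mode (9):

$$\langle n,x,a,b|\,\big(|\Phi_K\rangle|n,t\rangle\big)=\frac{1}{\sqrt{Kr}}\,|x\rangle\otimes W_{ab}|t\rangle,\qquad W_{ab}|t\rangle=\omega^{-bt}|t+a\rangle .$$

The inner mode has been teleported into the register $j$ of the memory, up to the unitary $W_{ab}$. The click reveals nothing about $t$.

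Consider now the clicks $(n,x,a,b,s)$ and $(n,y,\tilde a,\tilde b,\tilde s)$ with $x\ne y$. Either Alice's photon caused the first and Bob's the second, or the reverse. The resulting state is

$$\frac1{2Kr}\Big[\tilde s\,|x\rangle|y\rangle\,(W_{ab}\otimes W_{\tilde a\tilde b})+s\,|y\rangle|x\rangle\,(W_{\tilde a\tilde b}\otimes W_{ab})\Big]|\chi_n\rangle ,$$

where $\chi_n$ is now stored in the two registers $j$. Each party applies to its own memory the unitary

$$|x\rangle\langle x|\otimes W_{ab}^\dagger+|y\rangle\langle y|\otimes W_{\tilde a\tilde b}^\dagger ,$$

extended by the identity on the other groups. It depends only on the announced clicks. The state becomes

$$\frac{\tilde s}{2Kr}\,\big(|x\rangle|y\rangle+s\tilde s\,|y\rangle|x\rangle\big)\otimes|\chi_n\rangle .\tag{11}$$

The unknown state has factored out and can be discarded. This outcome has probability $\|\chi_n\|^2/(2K^2r^2)$. Each block contains $\tfrac12m(m-1)(2r^2)^2$ accepted pairs of clicks, and summing gives Eq. (10).

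We can now compare with section 2. Suppose that each photon may be in any state of $d$ inner modes, and omit the factor $\eta\eta'$.

**Result 4.** *Over all sources with memory dimension $K$ and all fixed receivers, possibly chosen at random, the largest probability of a perfect Bell pair that can be guaranteed for all inner states is*

$$p_{\max}=\begin{cases}1-d/K,&\text{if } K\ge2d\text{ and } d\text{ divides }K,\\[2pt] K/(4d),&\text{if } K\text{ is even and }K/2\text{ divides }d.\end{cases}\tag{12}$$

In particular, this settles every case in which $K\ge2$ and $d$ are powers of two.

For the upper bound, let the links replace the inner modes by independent, maximally mixed states. Then $V,V'\le1/d$, and Eq. (1) gives $p\le f(K/d)$. The first line is attained with a single block, $r=d$. For the second line take $r=K/2$ and shift the labels of Bob's $d/r$ blocks cyclically by a random amount. On average the two photons then share a block with probability $r/d$, whatever $\chi$ is, and Eq. (10) gives $K/(4d)$.

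The smallest example beyond qubits is $K=4$, $d=2$. Two photons of unknown, possibly orthogonal polarizations then herald a perfect Bell pair with probability $1/2$, as identical photonic qubits would.

The scheme remains within a constant factor of the optimum when the inner modes are unequally occupied. Take the sources $|\Phi_K\rangle$ with $K=2r$, and independent links with the same inner state $\rho$. Group the eigenmodes of $\rho$ in decreasing order into blocks of weights $w_1,w_2,\dots$ Equation (10) gives $p_0=\frac12\sum w_n^2$.

For an arbitrary fixed receiver, split $R_{uv}$ into the contributions of the first block and of the remainder. For the first block, $\|R_{uv}\|_1\le\|M_u\|_2\|M_v\|_2$ gives $\sum\|R_{uv}\|_1^2\le w_1^2$. Each eigenvalue in block $n+1$ is at most $w_n/r$, so for the remainder Eq. (6) gives at most $(K/r)\sum w_nw_{n+1}\le2\sum w_n^2$. These sums run over ordered pairs, so they count each outcome twice. Equation (7) and the triangle inequality then yield

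$$p(2F-1)\le(1+\sqrt2)^2\sum_nw_n^2<12\,p_0 .$$

## 4. Drift and dispersion cancellation

A fiber that is static during one train of $K$ pulses acts on each of them with the same impulse response. If the bins are far enough apart for the broadened pulses not to overlap, Eq. (8) holds. The fiber may change arbitrarily between attempts.

Its delay, its dispersion to all orders, its birefringence and its polarization mode dispersion then enter only through $\chi$. By Eq. (11) none of them affects the fidelity. In Refs. [6,7] only the even orders of the spectral phase cancel, and only for energy-correlated photons. In Ref. [8] the two arms must have equal dispersion. No such condition is needed here.

The closest earlier mechanism is that of Ref. [11]. There, a click leaves the partner photon in a time-shifted copy of the response of the link, and these shifts play the role of our $W_{ab}$. That arrangement is simpler when the disturbance is a time-invariant filter on a single polarization. Equation (9) extends the mechanism to arbitrary inner states.

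It remains to count the bins. Let $\sigma$ be the rms frequency detuning $\Omega$ of the arriving photon, and $\Delta t$ its rms arrival time $\tau$ within a bin. Both are taken about nominal values and averaged over all fluctuations. The operator

$$\hat n=\frac{\Delta t}{2\sigma}\,\Omega^2+\frac{\sigma}{2\Delta t}\,\tau^2-\frac12$$

has the Hermite–Gauss modes as eigenmodes, with eigenvalues $0,1,2,\dots$ Its mean is $\bar n=\sigma\Delta t-\frac12$. By Markov's inequality, the first $N>\bar n$ modes contain the photon with probability at least $1-\bar n/N$.

We use these modes, in both polarizations, as a single block with $r=2N$. For independent links with the same $\bar n$, and $K=4N,6N,\dots$, Eq. (10) gives unit fidelity with

$$p\ge\eta\eta'\Big(1-\frac{2N}K\Big)\Big(1-\frac{\bar n}N\Big)^2 .\tag{13}$$

For an unchirped pulse of rms duration $\Delta t_0$ and an unknown spectral phase $\theta(\Omega)$, one has $\Delta t^2=\Delta t_0^2+\langle(d\theta/d\Omega)^2\rangle$. The group delay error $d\theta/d\Omega$ grows at most linearly with the fiber length. So, therefore, does the number of bins needed for any fixed fraction of $\eta\eta'$. The 30 km limit of Ref. [6] is replaced by a requirement on $K$.

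Gaussian drift can be treated exactly. Take Gaussian pulses of controlled polarization, with independent Gaussian delays of rms $\sigma_\tau$ in each arm. The inner state has the kernel

$$\rho(\Omega,\tilde\Omega)\propto\exp\Big[-\frac{\Omega^2+\tilde\Omega^2}{4\sigma^2}-\frac{\sigma_\tau^2(\Omega-\tilde\Omega)^2}2\Big].$$

This is a thermal state of $\hat n$, with $V=(1+4\sigma^2\sigma_\tau^2)^{-1/2}$ and eigenvalues $(1-q)q^\ell$, where $q=(1-V)/(1+V)$. Blocks of $r$ consecutive modes have $\sum w_n^2=(1-q^r)/(1+q^r)$. Hence

$$p=\eta\eta'\Big(1-\frac rK\Big)\tanh\big(r\operatorname{artanh}V\big).\tag{14}$$

With $r=K/2$ this is at least $\tanh1\approx76\%$ of the bound (1) whenever $KV\le2$, and the ratio tends to one as $KV\to0$.

As an illustration, take photons of 100 GHz bandwidth as in Ref. [6], and $\sigma_\tau\approx19$ ps, which corresponds to about 4 mm of fiber. Then $V\approx0.1$, and the usual BSM has fidelity 0.55. Filtering on the best single mode restores unit fidelity with $p/\eta\eta'=0.017$. Equations (14) and (1) give, also at unit fidelity:

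| $K$ | $r$ | $p/\eta\eta'$, Eq. (14) | upper bound, Eq. (1) |
|---|---|---|---|
| 4 | 2 | 0.099 | 0.100 |
| 20 | 10 | 0.38 | 0.50 |
| 60 | 15 | 0.68 | 0.83 |
| 200 | 20 | 0.87 | 0.95 |

These gains have a cost. An attempt occupies $K$ bins, so the gain is per photon and per memory qubit, not per time slot. The station needs a temporal-mode sorter and many detection modes, and the memories must keep their state until the clicks are announced. We have assumed single-pair sources and ideal components. Dark counts, multiple pairs and phase errors between bins would lower the fidelity.

## 5. Conclusion

We have shown that a long distance partial BSM does not require indistinguishable photons. With $K$-dimensional entanglement at each source, two photons in arbitrary states of $d$ inner modes herald a perfect Bell pair with probability $1-d/K$ for $K=2d,3d,\dots$ No fixed two-photon receiver does better, and Eq. (1) gives the corresponding limit for any pair of independent links. Unknown drift, dispersion and polarization thereby cost entanglement dimension, with no loss of fidelity. No measurement is reported here. A natural first test is the case $K=4$ with orthogonally polarized photons, for which the HOM dip vanishes while Eq. (11) predicts unit fidelity in half of the attempts in which both photons arrive.
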